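\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\let\leq\leqslant
\let\geq\geqslant

\begin{document}

\title{Minimum maximal matchings in regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every $\Delta$-edge-connected $\Delta$-regular graph on $n$ vertices has a maximal matching of size at most $\frac{(\Delta-1)n+\Delta}{2\Delta-1}$. For these graphs, and for every $\Delta$, this confirms a conjecture of Baste, F\"urst, Henning, Mohr and Rautenbach in a stronger form. For graphs that are merely connected, we settle degree four: the optimal bound is $\frac{18n+20}{41}$, which exceeds the conjectured one for large $n$. For every even degree, we express the optimal coefficient of $n$ as a maximum over finitely many graphs. We also find the optimal bound for connected non-regular graphs of any given maximum degree. All these upper bounds follow from one sharp inequality for graphs in which deleting any vertex lowers the minimum size of a maximal matching.
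\end{abstract}

\maketitle

\section{Introduction}

Graphs are finite and simple. We write $n(G)$, $m(G)$ and $\delta(G)$ for the order, the number of edges and the minimum degree of a graph $G$. A matching is \emph{maximal} if the vertices it misses form an independent set. The smallest size $\gamma(G)$ of a maximal matching is the \emph{edge domination number} of $G$.

Computing $\gamma(G)$ is NP-hard already for maximum degree three~\cite{YG}. Trivially $\gamma(G)\leq n(G)/2$, and Sumner~\cite{Sumner} showed that the only connected graphs with equality are $K_{2t}$ and $K_{t,t}$. Baste, F\"urst, Henning, Mohr and Rautenbach asked how far below $n/2$ a large connected regular graph has to stay.

\begin{conjecture}[\cite{BFHMR}]\label{conj:BFHMR}
For $\Delta\geq3$, every connected $\Delta$-regular graph $G$ on $n$ vertices satisfies
$$\gamma(G)\leq \frac{2\Delta-1}{4\Delta}\,n+\frac12 .$$
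\end{conjecture}

Cames van Batenburg~\cite{CvB} proved the case $\Delta=3$ and asked for the asymptotically optimal coefficient of $n$ in that case. For general $\Delta$, the best published bound that we know of is
$$\gamma(G)\leq \frac{\Delta(2\Delta-3)n+2\Delta}{2(\Delta-1)(2\Delta-1)},$$
from~\cite{BFHMR}. It leaves about $n/(2\Delta^2)$ vertices unmatched, whereas the conjecture asks for about $n/(2\Delta)$.

Our first result shows that, in every degree, small edge cuts are the only possible obstruction to the conjecture.

\begin{theorem}\label{thm:connected}
For $\Delta\geq 3$, every $\Delta$-edge-connected $\Delta$-regular graph $G$ on $n$ vertices satisfies
$$\gamma(G)\leq \frac{(\Delta-1)n+\Delta}{2\Delta-1}.$$
In particular, $G$ satisfies Conjecture~\ref{conj:BFHMR}.
\end{theorem}

By a theorem of Mader~\cite{Mader}, this covers all connected vertex-transitive graphs of degree $\Delta$. For $3$-connected cubic graphs it lowers the coefficient $\frac5{12}$ of~\cite{CvB} to $\frac25$.

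Small cuts do turn out to be an obstruction, already in degree four. There we find the optimal bound.

\begin{theorem}\label{thm:four}
Let $G$ be a connected graph with $n$ vertices, $m$ edges and maximum degree at most $4$. If $G$ is $4$-regular, then
$$\gamma(G)\leq\frac{18n+20}{41},$$
and otherwise $\gamma(G)\leq \frac{9}{41}(4n-m)$. Infinitely many connected $4$-regular graphs satisfy $\gamma(G)\geq\frac{18}{41}n$.
\end{theorem}

Note that $\frac{18}{41}>\frac7{16}$. For the other even degrees we reduce the problem to a finite one. Given $\Delta$, a \emph{piece} is a connected graph $H$ of maximum degree at most $\Delta$ that is not $\Delta$-regular. Put
$$s(H):=\Delta\, n(H)-2m(H)\qquad\text{and}\qquad \rho(H):=\frac{\gamma(H)}{n(H)+s(H)/\Delta}.$$

\begin{theorem}\label{thm:even}
Let $\Delta\geq4$ be even, and let $\rho_\Delta$ be the maximum of $\rho(H)$ over all pieces $H$ with fewer than $4\Delta^2$ vertices. Every connected $\Delta$-regular graph $G$ on $n$ vertices satisfies
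$$\gamma(G)\leq\rho_\Delta\, n+\frac12,$$
and infinitely many satisfy $\gamma(G)\geq\rho_\Delta\, n$. Moreover $\rho_\Delta>\frac{2\Delta-1}{4\Delta}$.
\end{theorem}

So for every even $\Delta\geq 4$ the optimal coefficient is rational and computable, and it exceeds the conjectured one. Without regularity, we obtain a closed formula for every $\Delta$.

\begin{theorem}\label{thm:maxdeg}
Let $\Delta\geq3$, and let $G$ be a connected graph on $n$ vertices that has maximum degree at most $\Delta$ and is not $\Delta$-regular. Then
$$\gamma(G)\leq\frac{(\Delta-1)^2n+\Delta-1}{2(\Delta-1)^2+1}.$$
For each $\Delta$, equality holds for infinitely many graphs.
\end{theorem}

The proofs in~\cite{BFHMR,CvB} delete a small set of vertices and apply induction to the rest. For large $\Delta$ such a deletion can leave many components $K_{t,t}$, in which no vertex stays unmatched. We avoid this loss by imitating the Gallai--Edmonds theory of maximum matchings (see~\cite{LP}). Call a graph $Q$ \emph{critical} if it is connected and $\gamma(Q-v)<\gamma(Q)$ for every vertex $v$. (Vertices with this property also appear in work of Hols and Kratsch on kernelization~\cite{HK}.) In any graph we can delete vertices, without changing $\gamma$, until all components are critical. The upper bounds above then come from our main theorem.

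\begin{theorem}\label{thm:main}
Let $d\geq1$, and let $Q$ be a critical graph in which every non-empty proper induced subgraph has a vertex of degree at most $d$. Then
$$\gamma(Q)\leq\frac{d\cdot n(Q)+\delta(Q)}{2d+1}.$$
Moreover, if $n(Q)\geq 3$, the bound remains valid with $\delta(Q)$ replaced by $1+\delta(Q-x-y)$, for any edge $xy$ of $Q$.
\end{theorem}

\textbf{Tightness}

The graph $K_{\Delta,\Delta}$ attains Theorem~\ref{thm:connected}, the graph $K_{4,4}$ attains Theorem~\ref{thm:four}, and $K_{t,t}$ attains Theorem~\ref{thm:main} for all $t\leq d+1$. For large $n$, Theorem~\ref{thm:connected} leaves about $n/(2\Delta-1)$ vertices unmatched. We show in Section~\ref{sec:constructions} that for even $\Delta$ this cannot be raised to $n/(2\Delta-7)$. We also show there that Conjecture~\ref{conj:BFHMR} fails for infinitely many odd $\Delta$.

\medskip
\textbf{What remains open}

We have not evaluated $\rho_\Delta$ for $\Delta\geq6$, and we have not decided Conjecture~\ref{conj:BFHMR} for all odd $\Delta$. Our proofs also do not give an efficient algorithm. The constructions suggest the following replacement for Conjecture~\ref{conj:BFHMR}, which we could not prove.

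\begin{conjecture}
For $\Delta\geq4$, every connected $\Delta$-regular graph $G$ on $n$ vertices, other than $K_{\Delta,\Delta}$ and $K_{\Delta+1}$, satisfies $\gamma(G)\leq\frac{\Delta}{2\Delta+1}n$.
\end{conjecture}

\section{Two lemmas on critical graphs}

For every graph $G$, vertex $v$ and matching $M$ of $G$, we have
\begin{equation}\label{eq:basic}
\gamma(G-v)\leq\gamma(G)\leq\gamma(G-v)+1
\quad\text{and}\quad
\gamma(G)\leq|M|+\gamma(G-V(M)).
\end{equation}
For the first inequality, take a maximal matching of $G$. If it contains an edge $vw$, remove that edge and, if possible, add another edge at $w$ that avoids $v$. The result is maximal in $G-v$. The other two inequalities follow by extending a maximal matching of the smaller graph. In particular, $\gamma(Q-v)=\gamma(Q)-1$ whenever $Q$ is critical.

A \emph{barrier} of $G$ is an inclusion-maximal set $Z\subseteq V(G)$ with $\gamma(G-Z)=\gamma(G)$. Every graph has one, possibly empty.

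\begin{lemma}\label{lem:barrier}
If $Z$ is a barrier of $G$, then every component of $G-Z$ is critical.
\end{lemma}
\begin{proof}
The parameter $\gamma$ is additive over components. If a component $Q$ had a vertex $v$ with $\gamma(Q-v)=\gamma(Q)$, we could add $v$ to $Z$.
\end{proof}

The next lemma uses Hall's theorem as in the usual proof of the Gallai--Edmonds theorem.

\begin{lemma}\label{lem:hall}
Let $Q$ be critical and let $\emptyset\neq Y\subseteq V(Q)$. Every non-empty family $\mathcal C$ of critical components of $Q-Y$ has at least $|\mathcal C|+1$ neighbours in $Y$. In particular, $Q-Y$ has at most $|Y|-1$ critical components.
\end{lemma}
\begin{proof}
Suppose not. Let $\mathcal C$ be a minimal non-empty family whose set $N\subseteq Y$ of neighbours satisfies $|N|\leq|\mathcal C|$. Then $|N|=|\mathcal C|$: this follows from the connectivity of $Q$ if $|\mathcal C|=1$, and from minimality otherwise. So $\mathcal C$ satisfies Hall's condition, and there is a matching $M$ that joins the vertices of $N$ to vertices $a_C\in V(C)$, one for each $C\in\mathcal C$.

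Let $R$ be obtained from $Q$ by deleting $N$ and all members of $\mathcal C$. By~\eqref{eq:basic},
$$\gamma(Q)\leq|\mathcal C|+\sum_{C\in\mathcal C}\gamma(C-a_C)+\gamma(R)=\sum_{C\in\mathcal C}\gamma(C)+\gamma(R)=\gamma(Q-N).$$
Since $N$ is non-empty, this contradicts the criticality of $Q$.
\end{proof}

\section{Proof of the main theorem}

Fix $d$, and define the \emph{excess} of a graph $H$ by
$$k(H):=(2d+1)\gamma(H)-d\cdot n(H).$$
If $Z$ is a barrier of $H$ and $H-Z$ has components $H_1,\dots,H_p$, then
\begin{equation}\label{eq:excess}
k(H)=\sum_{i=1}^pk(H_i)-d|Z|.
\end{equation}
Theorem~\ref{thm:main} makes two assertions:
\begin{itemize}
\item[(a)] $k(Q)\leq\delta(Q)$;
\item[(b)] if $n(Q)\geq3$, then $k(Q)\leq1+\delta(Q-x-y)$ for every edge $xy$.
\end{itemize}

We use induction on $n(Q)$. The graph $K_1$ is not critical and $k(K_2)=1$, so let $n(Q)\geq3$. Take a vertex of minimum degree. It is not the centre of a star equal to $Q$, so it has a neighbour $x$ that has a further neighbour $y$. Then $\delta(Q-x-y)\leq\delta(Q)-1$. Hence (b) implies (a), and it suffices to prove (b). (Covering the neighbours of a vertex of minimum degree is also the basic step in~\cite{BFHMR}. Here we do so one edge at a time.)

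By induction, every critical proper induced subgraph $C$ of $Q$ satisfies
\begin{equation}\label{eq:IH}
k(C)\leq\delta(C)\leq d.
\end{equation}

Let $G':=Q-x-y$, put $\delta':=\delta(G')$, and let $v$ be a vertex of degree $\delta'$ in $G'$. Suppose for a contradiction that $k(Q)>1+\delta'$. By~\eqref{eq:basic} we have $\gamma(Q)-1\leq\gamma(G')\leq\gamma(Q-x)=\gamma(Q)-1$. Therefore
\begin{equation}\label{eq:Gprime}
\gamma(G')=\gamma(Q)-1\qquad\text{and}\qquad k(G')=k(Q)-1>\delta'.
\end{equation}
Let $Z$ be a barrier of $G'$ and put $Y:=Z\cup\{x,y\}$. Let $Q_1,\dots,Q_p$ be the components of $G'-Z=Q-Y$. They are critical by Lemma~\ref{lem:barrier}.

\begin{lemma}\label{lem:tight}
We have $p=|Y|-1$, and $k(Q_i)>\delta'$ for all $i$. Moreover $v\in Z$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:hall} gives $p\leq|Y|-1=|Z|+1$. By~\eqref{eq:excess}--\eqref{eq:Gprime} we have $0<k(G')\leq d(p-|Z|)$, so $p=|Z|+1$. For each $i$, the $|Z|$ components other than $Q_i$ have excess at most $d$ each. Thus~\eqref{eq:excess} gives $k(Q_i)\geq k(G')>\delta'$. By~\eqref{eq:IH}, every $Q_i$ has minimum degree greater than $\delta'$, so none of them contains $v$.
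\end{proof}

By Lemma~\ref{lem:hall}, the components $Q_1,\dots,Q_p$ satisfy Hall's condition with respect to $Y\setminus\{v\}$, a set of exactly $p$ vertices. So there is a matching $M$ that joins $Y\setminus\{v\}$ to vertices $a_1,\dots,a_p$ with $a_i\in V(Q_i)$. Let $F_i$ be the subgraph of $Q$ induced by $(V(Q_i)\setminus\{a_i\})\cup\{v\}$. As $F_i$ is a subgraph of $G'$, the degree of $v$ in $F_i$ is at most $\delta'$. We now show that this degree is too small for $v$ to replace $a_i$.

\begin{lemma}\label{lem:replace}
For every $i$ we have $\gamma(F_i)=\gamma(F_i-v)=\gamma(Q_i)-1$.
\end{lemma}
\begin{proof}
The second equality holds because $F_i-v=Q_i-a_i$. If the first fails, then $\gamma(F_i)=\gamma(Q_i)$. These two graphs have the same order, so $k(F_i)=k(Q_i)>\delta'$. Let $W$ be a barrier of $F_i$.

Suppose first that $v\in W$. Then $F_i-W$ arises from $Q_i$ by deleting the non-empty set $(W\setminus\{v\})\cup\{a_i\}$. By Lemma~\ref{lem:hall} applied to $Q_i$, it has at most $|W|-1$ components. So~\eqref{eq:excess} and~\eqref{eq:IH} give $k(F_i)<0$, a contradiction.

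Hence $v$ lies in a component $C$ of $F_i-W$. The other components are critical components of $Q_i-(W\cup\{a_i\})$, so by Lemma~\ref{lem:hall} there are at most $|W|$ of them. Now~\eqref{eq:excess} and~\eqref{eq:IH} give $k(F_i)\leq k(C)\leq\delta(C)\leq\delta'$, again a contradiction.
\end{proof}

\textbf{Completing the proof}

The graph $F:=Q-V(M)$ is the union of $F_1,\dots,F_p$, which share only the vertex $v$. Choose a minimum maximal matching $M_i$ of each $F_i$. If none of them covers $v$, their union is maximal in $F$. If some $M_j$ covers $v$, then $M_j$ together with minimum maximal matchings of the graphs $F_i-v$, $i\neq j$, is maximal in $F$. In both cases Lemma~\ref{lem:replace} gives $\gamma(F)\leq\sum_i(\gamma(Q_i)-1)$. Therefore
$$\gamma(Q)\leq p+\gamma(F)\leq\sum_{i=1}^p\gamma(Q_i)=\gamma(G'),$$
contrary to~\eqref{eq:Gprime}. This proves Theorem~\ref{thm:main}. \qed

\section{Constructions}\label{sec:constructions}

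\begin{lemma}\label{lem:assemble}
If $H$ is a piece with $s(H)\geq2$, then infinitely many connected $\Delta$-regular graphs $G$ satisfy $\gamma(G)\geq\rho(H)\,n(G)$.
\end{lemma}
\begin{proof}
Put $s:=s(H)$. Take a large connected bipartite graph with $q$ vertices of degree $s$ in one class and $qs/\Delta$ vertices of degree $\Delta$ in the other. For instance, link copies of $K_{s,\Delta}$ minus an edge in a cycle. Replace each vertex of the first class by a copy of $H$, and distribute its $s$ edges so that all degrees become $\Delta$. The resulting graph $G$ is connected and has $q(n(H)+s/\Delta)$ vertices. Deleting the second class shows that $\gamma(G)\geq q\gamma(H)$.
\end{proof}

Our pieces use a gadget that generalises the copies of $K_{\Delta,\Delta}$ minus an edge in~\cite{BFHMR,CvB}. Let $xy$ be an edge of a graph, and add a new complete bipartite graph with classes $A$ and $B$, where $|A|=\Delta-1$ and $|B|=\Delta$. To \emph{expand} $xy$, delete this edge and join each vertex of $B$ to exactly one of $x,y$. To \emph{double} $xy$, keep the edge and join all but two vertices of $B$ to exactly one of $x,y$.

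\begin{lemma}\label{lem:gadget}
If $G^+$ arises from $G$ by expanding or doubling an edge $xy$, then $\gamma(G^+)\geq\gamma(G)+\Delta-1$.
\end{lemma}
\begin{proof}
Let $M$ be a maximal matching of $G^+$ and let $M':=M\cap E(G)$. Let $j$ be the number of edges of $M$ between $B$ and $\{x,y\}$. Note that $M$ covers all of $A$ or all of $B$.

If $j=0$, then $|M\setminus M'|=\Delta-1$ and some vertex of $B$ is uncovered. For either operation it follows that $M'$ covers $x$ or $y$. So $M'$ is maximal in $G$.

If $j\geq1$, then $|M\setminus M'|\geq\Delta$, and we claim that adding at most one edge makes $M'$ maximal in $G$. For $j=2$ we add $xy$. For $j=1$, say with $x$ matched to $B$, all edges of $G$ disjoint from $V(M')$ contain $x$.
\end{proof}

We apply this to $K_{t,t}$, for which $\gamma=t$.

\medskip
\textbf{Degree four.} Expand two disjoint edges of $K_{3,3}$, giving each end two neighbours in its gadget. The resulting piece $H_4$ has $20$ vertices, $s=2$ and $\gamma\geq9$. Hence
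\begin{equation}\label{eq:H4}
\rho(H_4)\geq\frac{18}{41}>\frac7{16}.
\end{equation}

\textbf{Even degrees $\Delta\geq6$.} Let $t=\Delta/2+1$ and take a perfect matching of $K_{t,t}$. Expand $t-1$ of its edges, giving each end $\Delta/2$ neighbours in its gadget. Double the last edge, giving each end $\Delta/2-1$ such neighbours. The resulting piece $H_\Delta$ has $t(2\Delta+1)<4\Delta^2$ vertices, $s=2$ and $\gamma\geq t\Delta$. Hence
\begin{equation}\label{eq:HD}
\rho(H_\Delta)\geq\frac{t\Delta}{t(2\Delta+1)+2/\Delta}>\frac{2\Delta-1}{4\Delta},
\end{equation}
where the last inequality is equivalent to $t>4-2/\Delta$.

\medskip
\textbf{Odd degrees.} Let $t\geq9$ be an odd multiple of $3$ and let $\Delta=3t-4$. Partition $V(K_{t,t})$ into paths on three vertices. These have $h=4t/3$ edges in total. Expand each such edge, joining $t-1$ vertices of $B$ to the middle of the path and $2t-3$ to the end. For one of the edges, double it instead and lower both numbers by one. We obtain a piece with $2t+(2\Delta-1)h$ vertices, $s=2$ and $\gamma\geq t+(\Delta-1)h$. It has $\rho>\frac{2\Delta-1}{4\Delta}$, because $2t-h>4-2/\Delta$. By Lemma~\ref{lem:assemble}, Conjecture~\ref{conj:BFHMR} fails for $\Delta=23,41,59,\dots$

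\medskip
\textbf{Highly connected examples.} Let $\Delta\geq4$ be even and let $t=\Delta/2+1$. Take a $2$-connected $t$-regular graph on $q$ vertices, and replace each vertex by a clique $K_t$ so that the old edges form a perfect matching. A maximal matching misses at most one vertex of each clique. Now expand every old edge, giving each end $\Delta/2$ neighbours in its gadget. The result is $\Delta$-regular and has $n=qt(2\Delta+1)/2$ vertices. By Lemma~\ref{lem:gadget}, its maximal matchings miss at most
$$q+\frac{qt}2=\frac{\Delta+6}{(\Delta+2)(2\Delta+1)}\,n<\frac n{2\Delta-7}$$
vertices.

This graph is $\Delta$-edge-connected. Indeed, identifying the ends of a gadget gives $K_{\Delta,\Delta}$, so separating a gadget vertex from both ends costs at least $\Delta$ edges. Splitting a clique, or separating the two ends of a gadget, costs at least $\Delta/2$ edges. By $2$-connectivity, any cut that separates two clique vertices incurs this last cost at least twice.

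\section{Proofs of Theorems~\ref{thm:connected}, \ref{thm:even} and~\ref{thm:maxdeg}}

In a connected graph of maximum degree at most $\Delta$, every non-empty proper induced subgraph has a vertex of degree at most $\Delta-1$. So Theorem~\ref{thm:main} applies with $d=\Delta-1$. A critical $\Delta$-regular graph $G$ on $n$ vertices therefore satisfies
\begin{equation}\label{eq:critreg}
(2\Delta-1)\gamma(G)\leq(\Delta-1)n+\Delta,
\end{equation}
and a critical piece $Q$ satisfies
\begin{equation}\label{eq:critpiece}
\gamma(Q)\leq\frac{\Delta-1}{2\Delta-1}\,(n(Q)+1).
\end{equation}
Adding $\gamma(G)\leq n/2$ to~\eqref{eq:critreg} gives exactly the bound of Conjecture~\ref{conj:BFHMR}.

Now let $G$ be a connected $\Delta$-regular graph on $n$ vertices that is not critical, and let $Z$ be a barrier. Then $Z\neq\emptyset$, so the components $Q_1,\dots,Q_p$ of $G-Z$ are critical pieces. Exactly $s(Q_i)$ edges join $Q_i$ to $Z$, whence $n\geq\sum_i(n(Q_i)+s(Q_i)/\Delta)$. Since $\gamma(G)=\sum_i\gamma(Q_i)$, we get
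\begin{equation}\label{eq:average}
\gamma(G)\leq n\cdot\max_i\rho(Q_i).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:connected}]
If $G$ is critical, use~\eqref{eq:critreg}. Otherwise edge-connectivity gives $s(Q_i)\geq\Delta$ for all $i$. Then $\rho(Q_i)\leq\frac{\Delta-1}{2\Delta-1}$ by~\eqref{eq:critpiece}, and we conclude by~\eqref{eq:average}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
By~\eqref{eq:H4} and~\eqref{eq:HD} we have $\rho_\Delta>\frac{2\Delta-1}{4\Delta}$. As $\Delta$ is even, every piece has $s\geq2$, so Lemma~\ref{lem:assemble} gives the lower bound.

A critical graph $G$ satisfies Conjecture~\ref{conj:BFHMR}, and hence the upper bound. For other $G$, by~\eqref{eq:average} it suffices to show that every critical piece $Q$ has $\rho(Q)\leq\rho_\Delta$. If $n(Q)<4\Delta^2$, this holds by definition. Otherwise $4\Delta(\Delta-1)(n(Q)+1)\leq(2\Delta-1)^2n(Q)$, and so~\eqref{eq:critpiece} gives $\rho(Q)\leq\gamma(Q)/n(Q)\leq\frac{2\Delta-1}{4\Delta}$.
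\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:maxdeg}]
Let $d=\Delta-1$, let $Z$ be a barrier of $G$, and let $p$ be the number of components of $G-Z$. These are critical pieces, so each has excess at most $d$. As $G$ is connected, at least $p+|Z|-1$ edges meet $Z$, and therefore $p\leq d|Z|+1$. Also $|Z|\leq n-2\gamma(G)$, because $\gamma(G-Z)=\gamma(G)$. By~\eqref{eq:excess},
$$(2d+1)\gamma(G)-dn\leq d(p-|Z|)\leq d(d-1)(n-2\gamma(G))+d.$$
This rearranges to $(2d^2+1)\gamma(G)\leq d^2n+d$.

For equality, take $dz+1$ copies of $K_{d,d}$ and a sequence of $z$ further vertices. Join each of these vertices to $d+1$ copies, by one edge per copy. Let consecutive vertices share exactly one copy, which they meet in different vertices, and let no other copy be shared. The graph is connected, has $n=(2d^2+1)z+2d$, and satisfies $\gamma\geq d(dz+1)=\frac{d^2n+d}{2d^2+1}$.
\end{proof}

\section{Degree four}

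For $\Delta=4$, Theorem~\ref{thm:main} and Sumner's theorem leave only one kind of piece to be excluded. We do so by isolating a vertex with a matching, a technique from the study of equimatchable graphs; see Eiben and Kotrb\v c\'ik~\cite{EK}.

\begin{lemma}\label{lem:13}
For $\Delta=4$, there is no critical piece $Q$ with $n(Q)=13$, $\gamma(Q)=6$ and $s(Q)=2$.
\end{lemma}
\begin{proof}
Suppose that $Q$ is such a piece. With $d=3$ it has excess $3$, so $\delta(Q)\geq3$ by Theorem~\ref{thm:main}. Thus exactly two vertices have degree $3$. Let $v$ be one of them, with neighbours $x_1,x_2,x_3$. These are pairwise non-adjacent, by the second part of Theorem~\ref{thm:main}. Each $x_i$ has at least two neighbours other than $v$, and at least two of the $x_i$ have three. So there is a matching $\{x_1y_1,x_2y_2,x_3y_3\}$ that avoids $v$.

Let $H$ be the graph induced by the six vertices other than $v$, the $x_i$ and the $y_i$. Then $\gamma(H)=3$ by~\eqref{eq:basic}. By Sumner's theorem, every component $K$ of $H$ is $K_2$, $C_4$, $K_4$ or $K_{3,3}$. Note that $K-a-b$ has a perfect matching for every edge $ab$ of $K$.

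\medskip
\textbf{Step 1: $H\cong K_{3,3}$, for every choice of $y_1,y_2,y_3$.}

Call three pairwise non-adjacent vertices a \emph{forbidden triple} if deleting them leaves a graph with a perfect matching. Since $\gamma(Q)=6$, there is no forbidden triple. Let $K$ and $K'$ denote distinct components of $H$.

\begin{itemize}
\item[(i)] \emph{If $x_i$ is adjacent to $a\in V(K)$, then $y_i$ is adjacent to every $b\in N_K(a)$.} Otherwise the edge $x_ia$ shows that $\{v,y_i,b\}$ is a forbidden triple.

\item[(ii)] \emph{If $x_i$ is adjacent to $a\in V(K)$, then neither $x_i$ nor $y_i$ has a neighbour in $K'$.} Otherwise, by (i), $y_i$ has a neighbour $a'\in V(K')$. Take $b\in N_K(a)$ and $b'\in N_{K'}(a')$. The edges $x_ia$ and $y_ia'$ show that $\{v,b,b'\}$ is a forbidden triple.

\item[(iii)] \emph{If $y_i$ is adjacent to $a\in V(K)$ and $y_j$ to $a'\in V(K')$, where $i\neq j$, then $x_i$ is adjacent to every $b\in N_K(a)$.} Suppose that $x_ib$ is not an edge, and take $b'\in N_{K'}(a')$. By (ii), $x_i$ has no neighbour in $K'$. The edges $y_ia$, $y_ja'$ and $vx_j$ now show that $\{x_i,b,b'\}$ is a forbidden triple.
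\end{itemize}

Suppose that $H$ is disconnected. A component $K_2$, $C_4$ or $K_4$ sends $6$, $8$ or $4$ edges out of $H$, respectively, or one fewer if it contains the second vertex of degree $3$. So at least nine edges leave $H$. A pair $\{x_i,y_i\}$ receives at most five of them. By (i), at least two of the $y_i$ therefore have neighbours in $H$. Together with (iii) and (ii), this shows that each pair is adjacent to at most one component.

Being disconnected, $H$ has a component $K_2$. A pair sends at most four edges to it, so it is adjacent to at least two pairs. Hence $H$ has just one other component $K$, on four vertices, and $K$ is adjacent to a single pair $\{x_i,y_i\}$. A $C_4$ would need at least seven edges, so $K\cong K_4$. But then (iii) gives $x_i$ three neighbours in $K$, besides $v$ and $y_i$. This contradiction completes Step~1.

\medskip
\textbf{Step 2: exchanging partners.}

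At least five edges leave $H$. If no $x_i$ had a neighbour in $H$, at least eight edges would join $\{x_1,x_2,x_3\}$ to $\{y_1,y_2,y_3\}$, and at most four edges could leave $H$. So we may assume that $x_1$ has a neighbour $y'\in V(H)$.

Apply Step~1 with $y'$ in place of $y_1$. It shows that $y_1$ is adjacent to the three vertices of $N_H(y')$. We now know all four neighbours of $y_1$, of $y'$, and of each vertex of $N_H(y')$. In particular, neither $y_2$ nor $y_3$ is adjacent to a whole class of $H$. By the same exchange, $x_2$ and $x_3$ have no neighbours in $H$. Their neighbours thus lie in $\{v,y_2,y_3\}$. So $v$, $x_2$ and $x_3$ all have degree at most $3$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
We first show that every critical piece $Q$ has $\rho(Q)\leq\frac{18}{41}$. Let $k:=7\gamma(Q)-3n(Q)$ be its excess and put $u:=n(Q)-2\gamma(Q)\geq0$. Then $n(Q)=7u+2k$ and $\gamma(Q)=3u+k$, so the desired inequality reads
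$$10k\leq6u+9s(Q).$$
Theorem~\ref{thm:main} gives $k\leq3$, and $s(Q)$ is even and positive. So the inequality can fail only if $s(Q)=2$ and $(k,u)$ is $(2,0)$, $(3,0)$ or $(3,1)$. In the first two cases $Q$ is regular by Sumner's theorem, and so $s(Q)\geq n(Q)\geq4$. The third case is excluded by Lemma~\ref{lem:13}.

Suppose that $G$ is $4$-regular. If it is not critical, then~\eqref{eq:average} gives $\gamma(G)\leq\frac{18}{41}n$. If it is critical, then $7\gamma(G)\leq3n+4$ by~\eqref{eq:critreg}. Adding $6\gamma(G)\leq3n$ to five times this inequality gives $41\gamma(G)\leq18n+20$.

Suppose that $G$ is not $4$-regular. Let $Z$ be a barrier and let $Q_1,\dots,Q_p$ be the components of $G-Z$. The bound $\rho(Q_i)\leq\frac{18}{41}$ says that $\gamma(Q_i)\leq\frac9{41}(4n(Q_i)-m(Q_i))$. At most $4|Z|$ edges meet $Z$, so summing over $i$ gives $\gamma(G)\leq\frac9{41}(4n-m)$.

Finally, the lower bound follows from~\eqref{eq:H4} and Lemma~\ref{lem:assemble}.
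\end{proof}

\end{document}
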